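\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.07in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Hs}{\mathsf H}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\vt}{\vartheta}

\title[2D gravity waves without diagrams]{Propagation of randomness for 2D gravity waves without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng, Ionescu and Pusateri proved that two-dimensional gravity water waves on a torus of size $R\gg1$, with Gaussian data of amplitude $\epsilon$, stay regular and pointwise small up to time $\epsilon^{-8/3+}$. We give a short proof of their theorem in the whole stated range of parameters. All Taylor coefficients of the flow are bounded by one induction in $L^2$. The one term that resists averaging is handled by a Gaussian integration by parts and the fact that the flow is symplectic. This replaces the trees, couples, molecules and implicit renormalization of the original argument. As in that argument, the deterministic energy inequality of the same authors is an input.
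\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wave turbulence concerns solutions whose energy is proportional to the size of the domain, so that small data theory does not apply. For water waves, the first long-time solutions of this kind were constructed by Deng, Ionescu and Pusateri in two steps. In \cite{DIP1} they showed that high Sobolev norms are controlled as long as an $L^\infty$ norm is small. In \cite{DIP2} they propagated this $L^\infty$ bound for random data, by extending the diagrammatic method of Deng and Hani \cite{DH}. Diagrams are also the basis of the related one-dimensional results \cite{Va,VW,Lu}. They were recently avoided for the Benjamin--Ono equation in \cite{AHS}, by means of an explicit formula that comes from complete integrability.

Here we give a new proof of the second step. It uses no diagrams and no explicit solution formula.

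\subsection{The water waves equations}
Let $h$ be the height of the interface over $\mathbb R/2\pi R\Zb$, let $\phi$ be the trace of the velocity potential, and let $G(h)$ be the Dirichlet--Neumann operator in infinite depth. The system is
\begin{equation}\label{ww}
\partial_th=G(h)\phi,\qquad \partial_t\phi=-h-\frac{\phi_x^2}{2}+\frac{(G(h)\phi+h_x\phi_x)^2}{2(1+h_x^2)}.
\end{equation}
We put $u=h+i|D|^{1/2}\phi$. The vertical and horizontal velocities at the interface are $B=(G(h)\phi+h_x\phi_x)/(1+h_x^2)$ and $V=\phi_x-h_xB$.

\subsection{The random data problem and main result}
With independent standard complex Gaussians $g_k$, consider the data
\begin{equation}\label{data}
u_{\rm in}(x)=\frac{\epsilon}{2\pi R^{1/2}}\sum_{k\in R^{-1}\Zb\setminus\{0\}}\sqrt{\psi(k)}\,g_ke^{ikx}.
\end{equation}

\begin{thm}\label{main}
Let $0<\theta_0\le1/10$, $\eta_0=(\theta_0/100)^3$, and let $N\ge\frac12(100/\theta_0)^3$ be an integer. Let $\psi\in C^1(\mathbb R)$ satisfy
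\[
0\le\psi\le1,\qquad|\psi'|\le1,\qquad\psi(x)\le C_\psi(1+|x|)^{-2N-8}.
\]
Let $R$ be large in terms of $\theta_0,N,C_\psi$, let $\epsilon\in[R^{-8/3+\theta_0},R^{-\theta_0}]$, and put $T_1=\epsilon^{-8/3+\theta_0}$. With probability at least $1-e^{-R^{\eta_0}}$, the problem \eqref{ww}--\eqref{data} has a solution $u\in C([0,T_1];H^N)$, and on this interval
\begin{equation}\label{conc}
\|u(t)\|_{H^N}\le\epsilon^{1-\theta_0}R^{1/2},\qquad\sum_{j\le6}\|\partial_x^ju(t)\|_{L^\infty}\le\epsilon^{1-\theta_0}.
\end{equation}
\end{thm}

\subsection{Remarks}

(1) \emph{The decay of $\psi$.} For $N=N_0\ge(100/\theta_0)^3$ this is \cite[Theorem 1.1]{DIP2}, where $\psi$ is a fixed rapidly decaying function. The hypothesis displayed there is $|\psi|+|\psi'|\le(1+|x|)^{-N_0-10}$. By itself it does not put $u_{\rm in}$ in $H^{N_0}$, because \eqref{data} contains $\sqrt\psi$. So either the rapid decay must be used or the exponent must be read as $2N_0+10$, and Theorem \ref{main} covers both readings. Under the displayed hypothesis alone it applies with $N=\lceil N_0/2\rceil$.

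(2) \emph{The range of $\epsilon$.} The range allows $T_1$ to be much larger than $R$. In that case the three-vector count $R^2T_1^{-1}\log R$ of \cite[Section 3]{DIP2} cannot hold as stated, since the trivial resonances alone give about $R$ points. Our argument covers these parameters as well. Section \ref{secsmall} is needed only when $T_1$ exceeds roughly $R^2$.

(3) \emph{What is quoted.} We use local well-posedness, the energy inequality of \cite{DIP1}, the formal integrability of \eqref{ww} at order four, and hypercontractivity. No result of \cite{DIP2} is used.

\subsection{Main ideas of the proof}
The outer scheme is that of \cite{DIP2}: truncate, remove the quadratic terms, expand to high order, and prove stability. After a rescaling we have a finite-dimensional Hamiltonian system with data of amplitude $\alpha$, on a time interval of length $T=\lambda^4$, where $\alpha\lambda^{3/2}\ll1$. The central claim is that the Taylor coefficient of the flow of degree $n+1$ has size $\lambda^{3n/2-1}$.

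\smallskip
$\bullet$ \emph{Second moments suffice.} Each coefficient is a stationary polynomial in the Gaussians, so its mean square controls its supremum. Norms of products are then products of norms. The spare factor $\lambda^{-1}$ pays for every term of the recursion except two explicit ones and the linearized cubic term.

\smallskip
$\bullet$ \emph{Symplecticity.} The linearized cubic term oscillates unless two of its frequencies are within $\lambda^{-2}$. What remains is the response of a slowly varying wave density to the perturbation. Integration by parts turns it into a symmetrized Jacobian of the flow, and for a symplectic map this is quadratically small (Lemma \ref{key}). This step appears to be new. It takes the place of the cancellation of irregular chains from \cite{DH}, and of the second renormalization of \cite{DIP2}. Symplecticity also inverts the linearized flow for us, so no parametrix is needed.

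\smallskip
$\bullet$ \emph{The frequency shift as a parameter.} We treat the nonlinear shift of the frequencies as a given function and prove estimates that are uniform in it.

\smallskip
Several tools are borrowed. Lemma \ref{high} is a case of the random tensor estimate of Deng, Nahmod and Yue \cite{DNY}. Lemma \ref{young} is Young's argument \cite{Yo}. The idea of controlling a whole expansion from one random operator, by dyadic subdivision of time, is due to Black, Drogin and Hern\'andez \cite{BDH} and is also used in \cite{AHS}. Gauging away the integrable part of the flow with phases that depend on the random amplitudes, as in Section \ref{secsmall}, was done on a fixed torus in \cite{BGMS}.

\subsection{Organization}
Section \ref{secpre} reduces the theorem to Propositions \ref{nf} and \ref{prop}. Section \ref{sectools} contains the basic estimates. Proposition \ref{prop} is proved in Sections \ref{secexp} and \ref{secrem} for large tori, and in Section \ref{secsmall} for small ones. Proposition \ref{nf} is proved in Section \ref{secnf}.

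\section{Preliminaries and strategy of the proof}\label{secpre}

\subsection{Some notation}
Set
\begin{gather*}
\delta=\theta_0^2/4,\qquad A=\lceil200/\delta\rceil,\qquad\kappa=R^{\theta_0^2/100},\qquad p=R^{2\eta_0},\\
L=\kappa R,\qquad T=\lambda^4=\kappa^{1/2}T_1,\qquad\alpha=p\kappa^2\epsilon,\qquad\varrho=\alpha\lambda^{3/2}.
\end{gather*}
Since $\varrho=p\kappa^{35/16}\epsilon^{3\theta_0/8}$ and $T_1\le R^{64/9}$, we have
\begin{equation}\label{par}
1\le T\le L^8,\qquad L^{-3}\le\alpha\le\varrho\le L^{-\delta}.
\end{equation}
We write $X\lesssim Y$ for $X\le C(\log L)^CY$, where $C=C(\theta_0,N,C_\psi)$. Thus $X\lesssim\varrho Y$ implies $X\le Y/2$. All polynomials below have degree bounded in terms of $A$.

A function of period $2\pi L$ is written $f=L^{-1/2}\sum_{k\in\Zb/L}f_ke^{ikx}$. We put $|f|_2^2=\sum|f_k|^2$ and $I(f)=(|f_k|^2)_k$. Let $E$ be the space of functions with frequencies $0<|k|\le1$, and let $P$ be the projection on $E$. On $E$ we have $\|f\|_\infty\le\sqrt2|f|_2$. Let $\omega_k=|k|^{1/2}$. A real function $H$ has the vector field
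\[
X_H(f)_k=-i\omega_k\,\partial H/\partial\bar f_k,
\]
whose flow preserves the form $\sum_k\omega_k^{-1}d\bar f_k\wedge df_k$.

The function $v(t,x)=\kappa u(\kappa^{-1/2}t,\kappa^{-1}x)$ solves \eqref{ww} with period $2\pi L$. After relabelling the Gaussians, $Pv(0)=\alpha a$, where
\[
a_k=p^{-1}\sigma_kg_k,\qquad\sigma_k=(2\pi)^{-1}\kappa^{-1/2}\psi(\kappa k)^{1/2}.
\]
Here $\sigma\le1$, and in particular
\begin{equation}\label{sigma}
0\le\sigma_k\le2,\qquad|\sigma_k-\sigma_l|\le|k-l|^{1/2}.
\end{equation}

With $f^+=f$ and $f^-=\bar f$, our Hamiltonians of degree $r$ have the form
\[
L^{1-r/2}\sum_{\iota\in\{\pm\}^r}\ \sum_{\iota_1k_1+\dots+\iota_rk_r=0}m_\iota(k_1,\dots,k_r)\prod_jf_{k_j}^{\iota_j}.
\]
The \emph{resonance function} of a monomial is $\Omega=\sum\iota_j\omega_{k_j}$. We call a symbol $m$, and the corresponding Hamiltonian or multilinear operator, \emph{admissible} if for bounded frequencies $m(k)=\int e^{ik\cdot x}d\mu(x)$ with $\|\mu\|\lesssim1$. Indicators of intervals are admissible. Hence so is every function $\xi$ of a signed partial sum of the $k_j$ with $\|\xi\|_{BV}:=\sup|\xi|+\operatorname{Var}\xi\lesssim1$, and so are products of these. An admissible operator $M$ is a superposition of products of translates. So, for bounded frequencies,
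\begin{equation}\label{prod}
|M(f_1,\dots,f_r)|_2\lesssim|f_1|_2\prod_{j\ge2}\|f_j\|_\infty,\qquad\|M(f_1,\dots,f_r)\|_\infty\lesssim\prod_j\|f_j\|_\infty.
\end{equation}

\subsection{Normal form reduction}
We say that $f_{k_1}f_{k_2}\bar f_{k_3}\bar f_{k_4}$ has \emph{type $(2,2)$}, and that its \emph{gaps} are $q_1=k_1-k_3$ and $q_2=k_1-k_4$. With a real absolute constant $c_0$, put
\[
Z^0=\frac{c_0}{2L}\sum_{k,l}\frac{kl\min(|k|,|l|)}{\omega_k\omega_l}|f_k|^2|f_l|^2,\qquad Z^1=-\frac{c_0}{4L}\sum_kk^2|f_k|^4.
\]

\begin{prop}[Normal form]\label{nf}
There are real admissible Hamiltonians $F$ (cubic) and $H_4,\dots,H_{A+1}$ on $E$, with $H_r$ of degree $r$, such that the following holds. Let
\[
H=|f|_2^2+Z^0+Z^1+H_4+\dots+H_{A+1},
\]
and let $\Phi$ be the Taylor polynomial of degree $A$ of the time-one map of $X_F$.

(i) $H_4$ contains no monomial of type $(2,2)$ with $q_1q_2=0$. If a monomial has type $(2,2)$ and exactly one or exactly three of its frequencies are negative, then its symbol is $O(|\Omega|)$.

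(ii) If $u$ solves \eqref{ww}--\eqref{data} and satisfies \eqref{conc} on $[0,t_0]$, then $w=\Phi(Pv)$ satisfies on $[0,\kappa^{1/2}t_0]$
\begin{equation}\label{weq}
|\partial_tw-X_H(w)|_2\le L^{-100},\qquad w(0)=\Phi(\alpha a).
\end{equation}
Moreover $\|B\|_{L^\infty}\le1$ and $\sup_t\|u\|_{W^{6,\infty}}\lesssim\kappa^5\sup_t\|w\|_\infty+L^{-100}$.
\end{prop}

\subsection{Local existence and energy estimate}
We use two deterministic results. The first is \cite{ABZ}, in the form given in \cite[Theorem 1.3]{BFP}. If $(h,\phi,V,B)$ lies initially in $H^{s+1/2}\times H^{s+1/2}\times H^s\times H^s$, with $s\ge5$, then \eqref{ww} has a unique solution that is continuous in this space. It can be continued as long as its norm for $s=5$ stays bounded. Data $u_{\rm in}\in H^{N+3}$ are allowed with $s=N+1$, and on a fixed torus the norm for $s=5$ is controlled by $\|u\|_{H^N}$.

For the second, let $T_Bh$ be the paraproduct and $U=h+i|D|^{1/2}(\phi-T_Bh)$. For $f$ of mean zero put $\|f\|_{\dot W^{s,0}}=\sum_{j\in\Zb}(1+2^{sj})\|P_jf\|_{L^\infty}$, where $P_j$ are the Littlewood--Paley projections.

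\begin{thm}[{\cite[Theorem 1.1]{DIP1}}]\label{energy}
Suppose that a solution with $u\in C([0,t];H^{N+1})$ satisfies on $[0,t]$
\[
\|U\|_{H^{N+1}}+\|u\|_{H^{N+1/2}}\le\mathcal A,\qquad\|U\|_{\dot W^{4,0}}+\|u\|_{\dot W^{7/2,0}}\le\varepsilon\ll1.
\]
Then $\|U(t)\|_{H^{N+1}}^2\le C\|U(0)\|_{H^{N+1}}^2+C\mathcal A^2\varepsilon^3t$, with $C$ independent of $R$.
\end{thm}

\subsection{Propagation of randomness and main bootstrap}

\begin{prop}[Propagation of randomness]\label{prop}
With probability at least $1-e^{-p/2}$, every $w\in C^1([0,t_*];E)$ with $t_*\le T$ that satisfies \eqref{weq} also satisfies $\sup_t\|w(t)\|_\infty\lesssim\alpha$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By the Gaussian tail bounds, outside an event of probability $e^{-p/2}$ we have $\|u_{\rm in}\|_{H^{N+3}}\le Cp\epsilon R^{1/2}$ and $\|u_{\rm in}\|_{W^{6,\infty}}\le Cp\epsilon$. Assume these bounds and the conclusion of Proposition \ref{prop}. The total exceptional probability is $2e^{-p/2}\le e^{-R^{\eta_0}}$.

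Suppose that the solution exists and satisfies \eqref{conc} on $[0,t_0]\subset[0,T_1]$. Propositions \ref{nf} and \ref{prop} give $\|u\|_{W^{6,\infty}}\lesssim p\kappa^7\epsilon$. Since $\|B\|_{L^\infty}\le1$, the usual paraproduct bounds give
\[
\|u\|_{H^{N+1/2}}\le C\|U\|_{H^{N+1}}\le C'\|u\|_{H^{N+3/2}},\qquad\|U\|_{\dot W^{4,0}}+\|u\|_{\dot W^{7/2,0}}\lesssim\epsilon^{1-\theta_0}.
\]
Apply Theorem \ref{energy} with $\mathcal A=C\sup_t\|U\|_{H^{N+1}}$. As $\varepsilon^3T_1\lesssim\epsilon^{1/3-2\theta_0}$, the last term can be absorbed, and $\|u\|_{H^N}\le Cp\epsilon R^{1/2}$. Because $p\kappa^7\le\epsilon^{-\theta_0/2}$, both bounds in \eqref{conc} are strictly improved. By continuity the solution extends to $[0,T_1]$.
\end{proof}

\section{Renormalization and basic estimates}\label{sectools}

\subsection{Renormalization}
We have $X_{Z^j}(f)_k=-iW^j_k(I(f))f_k$, where
\[
W^0_k(I)=\frac{c_0}L\sum_l\gamma(k,l)I_l,\qquad W^1_k(I)=-\frac{c_0}{2L}\gamma(k,k)I_k,\qquad\gamma(k,l)=k\min(|k|,|l|)\frac l{\omega_l}.
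\]
The frequency shift will be split into a fixed part $\nu$ and a small part $\partial_t\vt$. The real sequence $\nu$ will satisfy $\nu_0=0$ and
\begin{equation}\label{nu}
|\nu_k-\nu_l|\le10^{-2}\lambda^{-3}|k-l|,\qquad|\nu_{k_1}+\nu_{k_2}-\nu_{k_3}-\nu_{k_4}|\le10^{-2}|q_1q_2|,
\end{equation}
the latter when $k_1+k_2=k_3+k_4$. If $0\le I\le1$, the first and second differences of $W^0(I)$ with step $1/L$ are $O(L^{-1})$ and $O(L^{-2})$. Since $\alpha^2=\varrho^2\lambda^{-3}$, the sequence $\nu=\alpha^2W^0(I)$ satisfies \eqref{nu}. If $L\le\lambda^2$, so does $\alpha^2(W^0+W^1)(I)$, because $W^1(I)=O(L^{-1})$ and nonzero gaps are at least $1/L$. Put $\tw=\omega+\nu$ and $\widetilde\Omega=\sum\iota_j\tw_{k_j}$.

Let $\Theta$ be the set of real functions $\vt(t,k)$, Lipschitz in $t\in[0,T]$, with $\vt(0,\cdot)=0$ and $\|\partial_t\vt(t,\cdot)\|_{BV}\le1/T$. A \emph{modulation} $\chi$ is a family of functions, one for each $r$ and $\iota$, of the form
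\[
\chi(t,k_1,\dots,k_r)=\int\mathbf 1_{t\ge s}\,e^{ik\cdot x}\,d\mu(s,x),\qquad\|\mu\|\le1.
\]
For a Hamiltonian $Q$, let $Q[\chi](t,f)$ be the real part of the polynomial obtained by multiplying each symbol of $Q$ by $\chi e^{-it\widetilde\Omega}$. Then
\[
Q(e^{-i\tw t-i\vt}f)=Q[\chi^\vt](t,f),\qquad\chi^\vt=\prod_je^{-i\iota_j\vt(t,k_j)}.
\]
For $\vt\in\Theta$, the function $\chi^\vt$ has a representation as above with
\begin{equation}\label{env}
|\mu|\le\mu_*,\qquad\text{where $\mu_*$ does not depend on $\vt$ and }\|\mu_*\|\lesssim1.
\end{equation}
Indeed, $e^{\pm i\vt}$ and $T\partial_te^{\pm i\vt}$ are bounded in $BV$. Expand them in discrete Fourier series in $k$, with a period between $4$ and $5$. There are $O(L)$ coefficients, and the $j$-th is $O(1/(1+|j|))$. So the coefficients $c(t)$ of $\chi^\vt$ satisfy $|c|+T|c'|\le C\prod_i(1+|j_i|)^{-1}$, and it remains to write $c(t)=c(0)+\int_0^T\mathbf 1_{t\ge s}c'(s)ds$.

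For $r\ge3$, define symmetric real-multilinear maps $\Nc_r(t;\cdot)$ by
\[
X_{H_{r+1}[\chi]}(f)=\omega\,\Nc_r(t;f,\dots,f),
\]
and abbreviate $\Nc_r(t;f,\dots,f)$ to $\Nc_r(f)$. Each $\Nc_r$ is an admissible operator conjugated by $e^{-i\tw t}$.

\subsection{Probabilistic tools}
We use two ensembles $b=(b_k)\in E$.
\begin{itemize}
\item[(G)] $b_k=\sigma_kg_k$, where $\sigma$ is any sequence satisfying \eqref{sigma}. Here $a=b/p$.
\item[(S)] $b_k=|b_k|e^{i\varphi_k}$, with fixed moduli $|b_k|\le1$ and independent uniform phases. Here $a=b/\sqrt p$.
\end{itemize}
In both cases a polynomial $Y(b)$ of degree at most $d$, with values in a Hilbert space, satisfies $\|Y\|_{L^q(\Pb)}\le C_dq^{d/2}\|Y\|_{L^2(\Pb)}$ for $q\ge2$. This is hypercontractivity; see \cite{Ja} for (G) and \cite{We} for (S).

A \emph{field} is a function $f(x)$ that depends polynomially on $b$ and commutes with translations. The law of $b$ is translation invariant, so
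\[
\|f\|^2:=\Eb|f(x)|^2=L^{-1}\Eb|f|_2^2
\]
does not depend on $x$. Bounded Fourier multipliers are bounded in this norm. By H\"older's inequality and hypercontractivity,
\begin{equation}\label{alg}
\|f_1f_2\|\lesssim\|f_1\|\|f_2\|,\qquad\|\Nc_r(t;f_1,\dots,f_r)\|\lesssim\prod_j\|f_j\|.
\end{equation}

\begin{lem}[Uniformity in the phase]\label{unif}
Let $Y[\chi](b)$ be a homogeneous polynomial in $b$ of positive degree, with values in a Hilbert space, which is also a polynomial in the measures that define $\chi$. Suppose that $\|Y[\chi](b)\|_{L^2(\Pb)}\le\beta$ for every modulation. Then, outside an event of probability $e^{-p}$,
\[
\sup_{\vt\in\Theta}|Y[\chi^\vt](a)|\lesssim\beta.
\]
\end{lem}

\begin{proof}
Write $Y[\chi]=\sum_jY_j(\chi,\dots,\chi)$ with $Y_j$ symmetric and $j$-linear. By polarization, $Y_j$ has $L^2(\Pb)$ norm at most $C\beta$ whenever its arguments come from unit point masses. By \eqref{env}, the supremum is at most $C\sum_j\int|Y_j|\,d\mu_*^{\otimes j}$, with $Y_j$ evaluated on such point masses. Passing from $b$ to $a$ gains a factor $p^{-d/2}$, where $d$ is the degree in $b$. So hypercontractivity and Minkowski's inequality bound the $L^p(\Pb)$ norm of the supremum by $\lesssim\beta$. Now apply Markov's inequality.
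\end{proof}

We will use the lemma for quantities that also depend on $x$ and on one or two times. On the event $\max|a_k|\le1$, their derivatives in these variables are at most $L^C$. So it is enough to apply it at $L^{C'}$ points, and the bounds hold for all values of the parameters outside an event of probability $L^{C'}e^{-p}\le e^{-2p/3}$.

\subsection{Counting estimates}
To a monomial of $H_4$ we attach a number $\Delta>0$. For type $(2,2)$, let $\Delta=|q_1q_2|$. Otherwise three of the $\iota_j$ agree, and $\Delta$ is the median of the three corresponding $\omega_{k_j}$. A monomial is \emph{low} if it has type $(2,2)$ and $\min|q_j|\le\lambda^{-2}$. Otherwise it is \emph{high}.

Throughout, $J\subset[0,T]$ is an interval of length $\tau$, and $m_J$ is the integral over $J$ of a time-dependent symbol.

\begin{lem}\label{count}
The symbols of $H_4[\chi]$ satisfy
\begin{equation}\label{mJ}
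|m_J|\lesssim\min(\tau,\Delta^{-1}+\lambda^{-3}\tau),\qquad\text{and hence}\qquad|m_J|^2\lesssim\tau/\Delta.
\end{equation}
The sum of $\Delta^{-1}$ over the monomials with one prescribed frequency is $\lesssim L^2$. The sum over the high monomials with a prescribed value of $\iota_ik_i+\iota_jk_j$, $i\ne j$, is $\lesssim\lambda^2L^2$.
\end{lem}

\begin{proof}
If $m$ is the symbol of $H_4$, then $|m_J|\le C|m|\min(\tau,|\widetilde\Omega|^{-1})$. Write $\omega_j=\omega_{k_j}$.

Suppose that $\iota=(+,+,+,-)$. Then $\omega_4^2\le\omega_1^2+\omega_2^2+\omega_3^2$, so
\begin{equation}\label{nonres}
\Omega\ge\frac{\omega_1\omega_2+\omega_1\omega_3+\omega_2\omega_3}{\omega_1+\omega_2+\omega_3}\ge\frac\Delta3.
\end{equation}
Also $|\widetilde\Omega-\Omega|\le\Delta/25$ by \eqref{nu}, so $|\widetilde\Omega|\gtrsim\Delta$. The same conclusion is immediate if all $\iota_j$ agree.

Consider type $(2,2)$. If the four frequencies have the same sign, then $|\Omega|\ge|q_1q_2|/4$, because $|\omega''|\ge1/4$. If two are negative, we may assume that $k_1,k_3>0>k_2,k_4$. Then
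\[
\Omega=\frac{q_1}{\omega_1+\omega_3}+\frac{q_1}{\omega_2+\omega_4},\qquad|\Omega|\ge\frac{|q_1q_2|}2.
\]
In both cases $|\widetilde\Omega|\gtrsim\Delta$ by \eqref{nu}. In the remaining case, Proposition \ref{nf}(i) gives $|m|\lesssim|\widetilde\Omega|+\lambda^{-3}$, so $|m_J|\lesssim1+\lambda^{-3}\tau$. This proves \eqref{mJ}, since $\Delta\le4$ and $\lambda^{-6}\tau\le1$.

Each of the two sums has two free parameters. For type $(2,2)$, in the first sum these can be taken to be $q_1$ and $q_2$. In the second sum some $q_j$ takes each value $O(L)$ times, and $\Delta^{-1}\le\lambda^2/|q_j|$. For the other types, two of the three frequencies that define $\Delta$, say $k_i$ and $k_j$, take each value $O(L)$ times, and $\Delta^{-1}\le\omega_i^{-1}+\omega_j^{-1}$.
\end{proof}

\begin{lem}[The first iterates]\label{first}
Let $\ell=\min(L,\lambda^2)$. In both ensembles,
\[
\Big\|\int_J\Nc_3(b)\,dt\Big\|\lesssim\tau^{1/2},\qquad\Big\|\int_J\Nc_4(b)\,dt\Big\|\lesssim\tau^{1/2}+\tau\ell^{-1/2}.
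\]
The second bound holds with any admissible quintic Hamiltonian in place of $H_5$.
\end{lem}

\begin{proof}
Call two factors $b_l$ and $\bar b_l$ of a monomial a \emph{pair}. Monomials without pairs are orthogonal unless they are equal. Their contribution to $\|\int_J\Nc_r(b)\|^2$ is therefore $\lesssim L^{-r}\sum|m_J|^2$, summed over all $(r+1)$-tuples of frequencies. For monomials with a pair we use the triangle inequality in $l$. There is no second pair, since the output frequency is not zero. So their contribution is $\lesssim\sup_lL^{2-r}\sum|m_J|^2$, summed over the other $r-1$ frequencies.

For $r=3$, the first contribution is $\lesssim\tau$ by Lemma \ref{count}. In the second the type is not $(2,2)$, the other frequencies are $k$ and $-k$, and $\Delta=\omega_k$. So it is $\lesssim\tau$ as well.

For $r=4$ we may assume that $\tau\le\ell$, by subdividing $J$. Then $e^{it(\widetilde\Omega-\Omega)}$ has bounded variation on $J$, and $|m_J|^2\lesssim\tau\min(\tau,|\Omega|^{-1})$. If there is a pair, $\Omega$ is a three-wave resonance function. Then $|\Omega|\gtrsim\min\omega_j$, by \eqref{nonres} with $\omega_1=0$, and this gives the bound $\tau$.

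It remains to show that the sum of $\min(\tau,|\Omega|^{-1})$ over all quintuples is $\lesssim L^4$. If all $\iota_j$ agree, use $|\Omega|\ge\omega_1$. Otherwise assume that $\iota_1=-\iota_2$, and fix $k_3$, $k_4$ and $q=k_1-k_2$. For $q\ne0$, the function $k\mapsto\omega_{k+q}-\omega_k$ is monotone on each of three intervals, with slope at least $|q|/4$ in modulus. The sum over $k_1$ is thus $\lesssim\tau+L/|q|$. For $q=0$ it is $O(L\tau)$. Summing over $q$ gives $\lesssim L\tau+L^2\lesssim L^2$, as required.
\end{proof}

\subsection{An estimate on time integration}
For a function on $[0,t_*]\subset[0,T]$ with values in a normed space, put
\[
[f]=\sup_t|f(t)|+\sup_{s<t}\Big(\frac T{t-s}\Big)^{1/2}|f(t)-f(s)|.
\]
Note that $[\int_0^tf]\le2T\sup|f|$.

\begin{lem}\label{young}
Let $\Gc(t,\cdot)$ be maps between normed spaces, defined on a set that contains $0$ and the values of a function $z(t)$. Suppose that $\Gc(t,0)=0$, that $\Gc(t,\cdot)$ is $L^C\beta$-Lipschitz, and that $\int_J\Gc(t,\cdot)\,dt$ is $\beta(\tau/T)^{1/2}$-Lipschitz for every $J$. Then $[\int_0^t\Gc(s,z(s))\,ds]\lesssim\beta[z]$.
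\end{lem}

\begin{proof}
Cut $J$ into $2^j$ equal pieces, and freeze $z$ at the left end of each piece. For $j=0$ the resulting integral is at most $\beta(\tau/T)^{1/2}[z]$. Passing from $j-1$ to $j$ changes it by at most $2^j\cdot\beta(2^{-j}\tau/T)[z]=\beta[z]\tau/T$. The error at step $j$ is at most $L^C\beta\tau2^{-j/2}[z]$, so $O(\log L)$ steps suffice.
\end{proof}

\section{The expansion}\label{secexp}

In this section and the next we assume that $L\ge\lambda^2$ and use the ensemble (G). Fix $\nu$ satisfying \eqref{nu} and a modulation $\chi$, and let
\[
H^\chi=(Z^1+H_4+\dots+H_{A+1})[\chi].
\]
Consider the time-one map of $X_F$, followed by the flow of $H^\chi$ from time $0$ to time $t$. This map is symplectic and analytic near the origin of $E$. Let $y_n(t,b)$ be its Taylor term of degree $n+1$. Then $y_0=b$, and for $n\ge1$ we write $y_n=\omega\zeta_n$. The $\zeta_n$ are fields, $\|\zeta_n(0)\|\lesssim1$ because $F$ is admissible, and
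\begin{equation}\label{rec}
\partial_t\zeta_n=\sum_{r=3}^A\ \sum_{n_1+\dots+n_r=n+1-r}\Nc_r(t;y_{n_1},\dots,y_{n_r}).
\end{equation}
In \eqref{rec}, $\Nc_3$ stands for $\Nc_3^{\rm hi}+\Nc_3^{\rm lo}+\Nc_3^1$. These three maps come from the high part of $H_4$, the low part of $H_4$, and $Z^1$.

\begin{prop}\label{expansion}
For $1\le n<A$ we have $[\zeta_n]\lesssim\beta_n:=\lambda^{3n/2-1}$, where $[\,\cdot\,]$ is taken with respect to $\|\cdot\|$. The bound is uniform in $\sigma$, $\nu$ and $\chi$.
\end{prop}

Let $\partial_l=\partial/\partial g_l$ and $\bar\partial_l=\partial/\partial\bar g_l$, with adjoints taken in $L^2(\Pb)$. Gaussian integration by parts says that, as operators,
\begin{equation}\label{ibp}
g_l=\bar\partial_l+\partial_l^*,\qquad\bar g_l=\partial_l+\bar\partial_l^*.
\end{equation}
For polynomials of degree at most $d$, the Hermite expansion and duality give
\begin{equation}\label{number}
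\sum_l\Eb|\partial_lY|^2\le d\,\Eb|Y|^2,\qquad\Eb\Big|\sum_l\partial_l^*Y_l\Big|^2\le(d+1)\sum_l\Eb|Y_l|^2,
\end{equation}
and the same holds for $\bar\partial_l$.

\subsection{Large gaps}

\begin{lem}\label{high}
For every $E$-valued field $\zeta$ independent of time, $\|\int_J\Nc_3^{\rm hi}(t;b,b,\omega\zeta)\,dt\|\lesssim\lambda\tau^{1/2}\|\zeta\|$.
\end{lem}

\begin{proof}
The $k$-th coefficient is a bounded number of sums of the form
\[
L^{-1}\sum_{k_1,k_2,k_3}m_J\,\sigma_{k_1}\sigma_{k_2}\omega_{k_3}\,g_{k_1}^\pm g_{k_2}^\pm\zeta_{k_3}^\pm.
\]
Insert \eqref{ibp} and move the adjoints to the left. This gives four terms, together with a commutator equal to $\Eb g_{k_1}^\pm g_{k_2}^\pm$.

In each of the four terms, regard the coefficients as a matrix. Its columns are indexed by $k_3$ and the indices of the derivatives. Its rows are indexed by $k$ and the indices of the adjoints. By \eqref{number}, the norm of the term is at most $C\|\zeta\|$ times the operator norm of this matrix. The linear relation between the frequencies makes the matrix block diagonal. In each block either one frequency or one signed sum of two frequencies is constant. By Lemma \ref{count}, each block has squared Hilbert--Schmidt norm $\lesssim L^{-2}\sum\tau/\Delta\lesssim\lambda^2\tau$.

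The commutator vanishes unless the two Gaussians form a pair. Then $k_3=-k$ and $\Delta=\omega_k$, so it contributes a multiplier of size $|m_J|\omega_k\lesssim\tau^{1/2}$.
\end{proof}

\subsection{Small gaps}
For sequences $\xi,\xi'$ bounded by $1$, define the \emph{density}
\[
\rho(f,f')=L^{-1}\sum_{0<|k-l|\le\lambda^{-2}}\bar\xi_l\xi'_k\,\bar f_lf'_k\,e^{i(k-l)x}.
\]
It contains $O(L\lambda^{-2})$ frequencies $q=k-l$. By orthogonality, $\|\rho(b,b)\|\lesssim\lambda^{-1}$. The next lemma is the main point of the paper.

\begin{lem}\label{key}
For $n\ge1$,
\[
\|\rho(b,y_n)+\rho(y_n,b)\|\lesssim\lambda^{-1}\|\zeta_n\|+\sum_{n'+n''=n,\ n',n''\ge1}\|\zeta_{n'}\|\|\zeta_{n''}\|.
\]
\end{lem}

\begin{proof}
The field in question is the sum defining $\rho$, with $\bar f_lf'_k$ replaced by $\bar b_ly_{n,k}+b_k\bar y_{n,l}$. Insert \eqref{ibp}. By \eqref{number}, the terms with adjoints contribute $\lesssim L^{-2}\Eb|\zeta_n|_2^2=L^{-1}\|\zeta_n\|^2$ to the squared norm for each $q$. Their total norm is thus $\lesssim\lambda^{-1}\|\zeta_n\|$.

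The terms with derivatives are $\sigma_l\omega_k\partial_l\zeta_{n,k}+\sigma_k\omega_l\bar\partial_k\bar\zeta_{n,l}$. We replace them by $\omega_kD_{kl}$, where
\[
D_{kl}=\sigma_k\partial_l\zeta_{n,k}+\sigma_l\bar\partial_k\bar\zeta_{n,l}.
\]
Both $\sigma$ and $\omega$ are $\frac12$-H\"older, so the coefficients change by $O(\lambda^{-1})$. By Cauchy--Schwarz and \eqref{number}, the error has squared norm
\[
\lesssim\lambda^{-2}L^{-1}\sum_{k,l}\Eb|\partial_l\zeta_{n,k}|^2\lesssim\lambda^{-2}\|\zeta_n\|^2.
\]

The series $y=\sum y_n$ is symplectic. Evaluating the invariant form on $(\bar\partial_k,\partial_l)$, we find that
\[
\sum_j\omega_j^{-1}\big(\bar\partial_k\bar y^{(j)}\,\partial_ly^{(j)}-\partial_l\bar y^{(j)}\,\bar\partial_ky^{(j)}\big)
\]
is constant in $g$, where $y^{(j)}$ is the $j$-th Fourier coefficient. Its part of degree $n$ therefore vanishes. The terms containing $y_0=\sigma g$ add up to $D_{kl}$, so
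\begin{equation}\label{sympl}
D_{kl}=\sum_{n'+n''=n,\ n',n''\ge1}\ \sum_j\omega_j\big(\partial_l\bar\zeta_{n',j}\,\bar\partial_k\zeta_{n'',j}-\bar\partial_k\bar\zeta_{n',j}\,\partial_l\zeta_{n'',j}\big).
\end{equation}

The restriction on $k-l$ is an orthogonal projection, so we may now drop it. The sums over $k$ and $l$ then separate. Each term of \eqref{sympl} gives $\sum_j\omega_jY_j(x)Y_j'(x)$, where for example
\[
Y_j=L^{-1/2}\sum_l\bar\xi_le^{-ilx}\,\partial_l\bar\zeta_{n',j},\qquad Y'_j=L^{-1/2}\sum_k\xi'_k\omega_ke^{ikx}\,\bar\partial_k\zeta_{n'',j}.
\]
Translating $g$ translates $Y_j$ and multiplies it by a phase. Hence $\Eb\sum_j|Y_j(x)|^2$ does not depend on $x$. Averaging in $x$ and using \eqref{number}, we see that it is $\lesssim\|\zeta_{n'}\|^2$. The same holds for $Y'$ and $\zeta_{n''}$. Cauchy--Schwarz in $j$ and hypercontractivity finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{expansion}}
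We argue by induction on $n$. Consider a term of \eqref{rec} in which exactly $j$ of the indices $n_i$ are nonzero. By \eqref{alg}, its contribution to $[\zeta_n]$ is
\[
\lesssim T\lambda^{3(n+1-r)/2-j}=\beta_n\lambda^{13/2-3r/2-j}.
\]
This is at most $\beta_n$ unless $(r,j)$ is $(3,0)$, $(4,0)$ or $(3,1)$.

In the first two cases $n=2$ and $n=3$. Lemma \ref{first} bounds the contributions by $\lambda^2=\beta_2$ and $\lambda^3\le\beta_3$. The term $\Nc_3^1(b)$ has norm $\lesssim L^{-1}$, so it contributes $T/L\le\beta_2$.

The last case is $\Nc_3(t;b,b,y_{n-2})$, with $n\ge3$. Lemmas \ref{high} and \ref{young} bound the contribution of the high part by $\lambda T^{1/2}\beta_{n-2}=\beta_n$. The part $\Nc_3^1$ is diagonal and has norm $\lesssim L^{-1}\beta_{n-2}\le\beta_n/T$.

The indicator of the low monomials is $\mathbf 1_{|q_1|\le\lambda^{-2}}+\mathbf 1_{|q_2|\le\lambda^{-2}}\mathbf 1_{|q_1|>\lambda^{-2}}$. By admissibility, the low part of $H_4[\chi]$ at time $t$ is thus a superposition, of total mass $\lesssim1$, of expressions $\operatorname{Re}\int\rho(f,f)\rho'(f,f)\,dx$, where $\rho$ and $\rho'$ are densities. So $\Nc_3^{\rm lo}(f)$ is a superposition of terms $M(M'f\cdot\rho(f,f))$ with bounded multipliers $M,M'$. The derivative of such a term at $b$, in the direction $y_{n-2}$, is
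\[
M\Big(M'y_{n-2}\cdot\rho(b,b)+M'b\cdot\big(\rho(b,y_{n-2})+\rho(y_{n-2},b)\big)\Big).
\]
Since $\beta_{n'}\beta_{n''}=\lambda^{-1}\beta_{n'+n''}$, Lemma \ref{key} and \eqref{alg} bound its norm by $\lambda^{-1}\beta_{n-2}=\beta_n/T$. This closes the induction.\qed

\section{Treatment of the remainder}\label{secrem}

We now prove Proposition \ref{prop} when $L\ge\lambda^2$. Take $\nu=\alpha^2W^0(p^{-2}\sigma^2)$, and put
\[
\Psi=\sum_{n<A}y_n,\qquad\Ec=\partial_t\Psi-X_{H^\chi}(\Psi).
\]
Then $\Psi(0,\cdot)=\Phi$. By \eqref{rec}, $\Ec$ has only terms of degree $n+1$ with $n\ge A$. By \eqref{alg} and Proposition \ref{expansion}, such a term has norm $\lesssim\lambda^{3n/2}$.

\subsection{The good event}
We also need derivatives with respect to the data. Let $Y$ be $y_n$ or the term of degree $n+1$ of $\Ec$, and let $g'$ be an independent copy of $g$. For $0\le s\le1$, the vector $\sigma g+sg'$ has the law of $(\sigma^2+s^2)^{1/2}g$, and $(\sigma^2+s^2)^{1/2}$ satisfies \eqref{sigma}. Keeping $\nu$ fixed, we get $\Eb|Y(\sigma g+sg')|_2^2\lesssim L\lambda^{3n}$. Since $Y(\sigma g+sg')$ is a polynomial in $s$, its linear coefficient obeys the same bound. That is, $\Eb\|DY(b)\|_{HS}^2\lesssim L\lambda^{3n}$.

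Now apply Lemma \ref{unif}, with $\chi=\chi^\vt$ and all polynomials evaluated at $\alpha a$. With the required probability, for all $\vt\in\Theta$ and $t\le T$,
\begin{equation}\label{good}
\begin{gathered}
\|e^{-i\tw t}\Psi\|_\infty\lesssim\alpha,\qquad|a|_2\lesssim L^{1/2},\qquad|\Psi-\alpha a|_2\lesssim\alpha\varrho\lambda^{-1}L^{1/2},\\
\|Dy_n\|_{\rm op}\lesssim L^{1/2}\varrho^n,\qquad|\Ec|_2+\|D\Ec\|_{\rm op}\lesssim L^{1/2}\varrho^A\le L^{-199}.
\end{gathered}
\end{equation}
The difference quotients of $W^0(I(a)-p^{-2}\sigma^2)$ have the form $p^{-2}L^{-1}\sum_lO(1)(|g_l|^2-1)$. By hypercontractivity we may also assume that they are $\lesssim L^{-1/2}\le\lambda^{-1}$. It follows that, for $f\in E$,
\begin{equation}\label{shift}
|f-\alpha a|_2\lesssim\alpha\varrho\lambda^{-1}L^{1/2}\quad\Longrightarrow\quad\|W^0(I(f))-\nu\|_{BV}\lesssim\alpha^2\lambda^{-1}=\varrho^2/T.
\end{equation}

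\subsection{Stability}
Let $w$ satisfy \eqref{weq}. Define $\vt$ by $\partial_t\vt=W^0(I(w))-\nu$ and $\vt(0)=0$. By \eqref{shift}, the inequality $\|\partial_t\vt\|_{BV}\le1/T$ holds strictly at $t=0$. Suppose that it holds on $[0,t_1]$, and keep $\vt$ constant after $t_1$, so that $\vt\in\Theta$. On $[0,t_1]$ the function $y=e^{i\tw t+i\vt}w$ solves the equation of $H^\chi$, $\chi=\chi^\vt$, up to an error $L^{-100}$.

Regard $E$ as a real space, and let $\Sigma$ be the matrix of the symplectic form. We have $\|\Sigma\|_{\rm op}\lesssim L^{1/2}$ and $\|\Sigma^{-1}\|_{\rm op}\lesssim1$. Put $e=y-\Psi$, $S=D\Psi$ and $M=DX_{H^\chi}(\Psi)$. As long as $|e|_2\le1$, \eqref{prod} and \eqref{good} give
\[
|\partial_te-Me|_2\lesssim|e|_2^2+L^{-100},\qquad\partial_tS=MS+D\Ec,\qquad e(0)=0.
\]
Since $M^{\sf T}\Sigma+\Sigma M=0$, it follows that $|\partial_t(S^{\sf T}\Sigma e)|_2\lesssim L(|e|_2^2+L^{-100})$.

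The series $\sum y_n$ is symplectic, so $S^{\sf T}\Sigma S-\Sigma$ is the sum of the terms $Dy_n^{\sf T}\Sigma Dy_{n'}$ with $n,n'<A\le n+n'$. Its norm is $\lesssim L^{3/2}\varrho^A$. Hence $(S^{\sf T}\Sigma)^{-1}=S(S^{\sf T}\Sigma S)^{-1}$ has norm $\lesssim L^{1/2}$. As $T\le L^2$, we obtain
\[
\sup|e|_2\lesssim L^4\big(\sup|e|_2^2+L^{-100}\big),
\]
and by continuity $|e|_2\le L^{-90}$ on $[0,t_1]$.

Since $I(w)=I(y)$, \eqref{good} and \eqref{shift} now give $\|\partial_t\vt\|_{BV}\le1/(2T)$ on $[0,t_1]$. So we may take $t_1=t_*$. Finally, the multiplier $e^{-i\vt}$ is admissible, and therefore $\|w\|_\infty\lesssim\|e^{-i\tw t}y\|_\infty\lesssim\alpha$.\qed

\section{Small tori}\label{secsmall}

It remains to prove Proposition \ref{prop} when $L<\lambda^2$. By \eqref{par}, $L\ge\lambda^{1/2}$. In this range the first iterates are enough, because the nonlinear correction is small in $|\cdot|_2$.

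Outside an event of probability $2Le^{-p}$ we have $|g_k|\le\sqrt p$ for all $0<|k|\le1$. Condition on these moduli, so that we are in the ensemble (S), and take $\nu=\alpha^2(W^0+W^1)(I(a))$. In this section $\Nc_3$ comes from $H_4$ alone, and $[\,\cdot\,]$ is taken with respect to $|\cdot|_2$.

\subsection{The good event}
Let $\xi$ be any of the $O(L)$ sequences $\xi_l=L(\gamma(k+1/L,l)-\gamma(k,l))$. Each has $\|\xi\|_{BV}\le C$. Put
\[
Q(t,f)=2\operatorname{Re}\sum_l\xi_l\omega_l\bar f_l\,\Nc_4(f)_l.
\]
This is $H_5[\chi]$ with its symbol multiplied by the admissible factor $i\sum_j\iota_j\xi_{k_j}\omega_{k_j}$. So Lemma \ref{first} applies to $\nabla Q$. The odd polynomial $Y=\int_JQ(t,b)\,dt$ has mean zero, so expanding it in Fourier series in the phases gives
\[
\Eb|Y|^2\le\sum_k\Eb|\partial_{\varphi_k}Y|^2\le C\,\Eb|\nabla Y|_2^2.
\]
By Lemmas \ref{unif} and \ref{first}, with the required probability, for all $\vt\in\Theta$ and all $\xi$,
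\begin{equation}\label{good2}
\begin{gathered}
\sup_t\|e^{-i\tw t}a\|_\infty\lesssim1,\qquad\Big[\int_0^t\Nc_3(a)\Big]\lesssim L^{1/2}\lambda^2,\\
\Big[\int_0^t\Nc_4(a)\Big]+\Big[\int_0^t\nabla Q(a)\Big]+\sup_t\Big|\int_0^tQ(a)\Big|\lesssim T.
\end{gathered}
\end{equation}

\subsection{The bootstrap}
Let $w$ satisfy \eqref{weq}. Define $\vt$, $y$ and $z$ by
\[
\partial_t\vt=W^0(I(w)-\alpha^2I(a)),\qquad\vt(0)=0,\qquad y=\alpha^{-1}e^{i\tw t+i\vt}w=a+z.
\]
Then $|z(0)|_2\lesssim\alpha L^{1/2}$. Assume that on $[0,t_1]$
\begin{equation}\label{boot}
[z]\le1,\qquad\|\partial_t\vt\|_{BV}\le1/T.
\end{equation}
Both bounds hold strictly for $t_1=0$, and we will improve them by a factor $\varrho$. They imply $|y_k|\le2$ and $\|e^{-i\tw t}y\|_\infty\lesssim1$. Hence $\|w\|_\infty\lesssim\alpha$, which is the claim.

The equation is $\partial_tz=-isy+\partial_tf$, where $s=\alpha^2W^1(I(y)-I(a))$ is a real multiplier, $f=f'+f''$, and
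\[
f'=z(0)+\int_0^t\Big(\alpha^2\omega\Nc_3(y)+\sum_{r\ge5}\alpha^{r-1}\omega\Nc_r(y)+O(L^{-97})\Big),\qquad f''=\alpha^3\int_0^t\omega\Nc_4(y).
\]

\emph{Step 1: the bound for $f$.} Consider $x\mapsto\int_J\Nc_3(a+x)\,dt$ on the ball $|x|_2\le1$. Its Lipschitz constant is $\lesssim\tau$ by \eqref{prod}. It is also $\lesssim L+L\lambda^{-3}\tau$ by Schur's test and Lemma \ref{count}. Since $L\tau\le\lambda^6$, it is therefore $\lesssim(L\tau)^{1/2}$. Lemma \ref{young} and \eqref{good2} give $[\int_0^t\Nc_3(y)]\lesssim L^{1/2}\lambda^2$. By \eqref{prod} we also have $|\Nc_4(y)-\Nc_4(a)|_2\lesssim1$ and $|\Nc_r(y)|_2\lesssim L^{1/2}$. Thus
\begin{equation}\label{fb}
[f']\lesssim\varrho L^{1/2}\lambda^{-1},\qquad[f'']\lesssim\alpha^3T\le\varrho\lambda^{-1/2}.
\end{equation}

\emph{Step 2: the bound for $z$.} Since $s$ is real,
\begin{equation}\label{action}
|y_k|^2-|a_k|^2=2\operatorname{Re}(\bar a_kf_k)+|z_k(0)|^2+2\operatorname{Re}\int_0^t\bar z_k\,\partial_tf_k.
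\end{equation}
By Lemma \ref{young}, the last term has $\ell^1$ norm $\lesssim\varrho(L^{1/2}\lambda^{-1}+\lambda^{-1/2})$. So $I(y)-I(a)$ obeys this bound in $\ell^2$, and
\[
T|sy|_2\lesssim\alpha^2TL^{-1}\varrho\,(L^{1/2}\lambda^{-1}+\lambda^{-1/2})\le\varrho\,(L^{-1/2}+\lambda^{1/2}L^{-1})\lesssim\varrho.
\]
Together with \eqref{fb}, this gives $[z]\lesssim\varrho$.

\emph{Step 3: the bound for $\vt$.} Multiply \eqref{action} by $\xi_k$ and sum. By Cauchy--Schwarz and Lemma \ref{young}, $f'$ and $z(0)$ contribute $\lesssim\varrho L/\lambda$. The contribution of $f''$ is $\alpha^3\int_0^tQ(y)$. By \eqref{prod},
\[
|Q(y)-Q(a)-dQ(a)z|\lesssim|z|_2^2\le1.
\]
By \eqref{good2} and Lemma \ref{young}, the integrals of $Q(a)$ and of $dQ(a)z$ are $\lesssim T$. So $f''$ contributes $\lesssim\alpha^3T\le\varrho\lambda^{-1/2}\le\varrho L/\lambda$. Consequently
\[
\|\partial_t\vt\|_{BV}\lesssim\alpha^2L^{-1}\max_\xi\Big|\sum_k\xi_k(|y_k|^2-|a_k|^2)\Big|\lesssim\alpha^2\varrho\lambda^{-1}\le\varrho/T.
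\]
This improves \eqref{boot} and completes the proof of Proposition \ref{prop}.\qed

\section{Normal forms and proof of Proposition \ref{nf}}\label{secnf}

In this section $h$ and $\phi$ refer to the rescaled solution $v$. Let $\Hs$ be the Hilbert transform, so that $|D|=\Hs\partial_x$. Let $v^\flat$, $h^\flat$ and $\phi^\flat$ be the parts with frequencies $|k|\le1/A$. Since $\kappa^N\ge R^{5000}$, \eqref{conc} gives
\begin{equation}\label{vb}
\|v\|_{W^{2,\infty}}\lesssim L^{-\delta},\qquad\|v\|_{H^7}\le L,\qquad\|v-v^\flat\|_{H^7}\le L^{-300}.
\end{equation}
By \eqref{prod}, an admissible expression of degree greater than $A$ in $v^\flat$ has $L^2$ norm $\lesssim L^{-199}$.

\subsection{The Dirichlet--Neumann operator}
We first show that, uniformly in the period,
\begin{equation}\label{rellich}
\|G(h)\varphi\|_{H^1}\le C\|\varphi_x\|_{H^1}\qquad\text{for all }\varphi.
\end{equation}
Let $V_\varphi$ and $B_\varphi$ be the traces of the horizontal and vertical derivatives of the harmonic extension of $\varphi$. Then $V_\varphi-iB_\varphi$ is the trace of a holomorphic function that decays at infinite depth. By Cauchy's theorem its square has zero integral along the interface. The real part of this identity is Rellich's identity
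\[
\int(1+h_x^2)B_\varphi^2=\int\varphi_x^2.
\]
As $G(h)\varphi=(1+h_x^2)B_\varphi-h_x\varphi_x$, we get $\|G(h)\varphi\|_{L^2}\le2\|\varphi_x\|_{L^2}$. The Cauchy--Riemann equations give $\partial_xB_\varphi=G(h)V_\varphi$, where $V_\varphi=\varphi_x-h_xB_\varphi$. Hence $\|\partial_xB_\varphi\|_{L^2}\le2\|\partial_xV_\varphi\|_{L^2}$. Absorbing the term $h_x\partial_xB_\varphi$ proves \eqref{rellich}.

Next we follow \cite{CS1}. If $f$ is a trigonometric polynomial, the harmonic function $e^{y|D|}f$ has trace $\Tc(h)f=\sum_{m\ge0}\frac{h^m}{m!}|D|^mf$ on the interface, and
\[
G(h)\Tc(h)f=\partial_x\Tc(h)\Hs f.
\]
The Taylor series of $G(h)$ is therefore $\partial_x\Tc(h)\Hs\Tc(h)^{-1}$. Each of its terms begins and ends with a derivative, so it is admissible as a function of $v$.

Let $f$ be the Taylor polynomial of degree $A$ of $\Tc(h^\flat)^{-1}\phi^\flat$. By \eqref{vb}, $\|\partial_x(\Tc(h)f-\phi)\|_{H^1}\le L^{-190}$. By \eqref{rellich}, $G(h)\phi$ then agrees with its Taylor polynomial of degree $A$ at $v^\flat$, up to $O(L^{-190})$ in $H^1$. In particular $\|B\|_\infty\lesssim L^{-\delta}$, and scaling back only decreases $B$. Moreover, if $X^A$ is the Taylor polynomial of degree $A$ of the vector field \eqref{ww}, then
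\begin{equation}\label{taylor}
|\partial_tPv-X^A(v^\flat)|_2\le L^{-180}.
\end{equation}

\subsection{The normal form}
By \cite{Za}, the vector field \eqref{ww} is $X_\Hc$, where $\Hc=\frac1{2\pi}\int(h^2+\phi G(h)\phi)$. Its homogeneous terms $\Hc_r$ are admissible, and the first two are
\[
\Hc_2=|v|_2^2,\qquad\Hc_3=\frac1{2\pi}\int h\big(\phi_x^2-(|D|\phi)^2\big).
\]
As in \cite{CS2}, take $F=\frac1{2\pi}\int(\Hs h)^2|D|\phi$. Differentiate $F$ along the linear flow $h_t=|D|\phi$, $\phi_t=-h$, and use $2\Hs(\phi_x\Hs\phi_x)=(\Hs\phi_x)^2-\phi_x^2$. This gives $dF[X_{\Hc_2}]=-\Hc_3$. Therefore the formal series $\Hc\circ\exp(-X_F)$ has no cubic term, and its quartic term is
\[
\widetilde\Hc_4=\Hc_4-\tfrac12d\Hc_3[X_F].
\]
All its terms are admissible, since a Poisson bracket only inserts the multiplier $\omega$ at a partial sum of frequencies. Let $H$ be the sum of its terms of degree at most $A+1$, restricted to $E$.

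The formal map $\exp(X_F)$ conjugates the two vector fields. In an expression of degree at most $A$ in $v^\flat$ all frequencies are at most $1$, so the restriction to $E$ has no effect on it. Hence $D\Phi(v^\flat)X^A(v^\flat)-X_H(\Phi(v^\flat))$ is an admissible expression with terms of degree greater than $A$. With \eqref{vb} and \eqref{taylor}, this proves \eqref{weq}. Also $\|w-Pv\|_\infty\lesssim\|Pv\|_\infty^2$, so $\|Pv\|_\infty\le2\|w\|_\infty$. Scaling back, with Bernstein's inequality and \eqref{vb}, completes the proof of (ii).

\subsection{The quartic terms}
We use the formal integrability theorem of Dyachenko--Zakharov \cite{DZ} and Craig--Worfolk \cite{CW}; see \cite[Theorem 1.4]{BFP}. In our variables it reads as follows. \emph{For $L=1$, the sum of the monomials of $\widetilde\Hc_4$ with $\Omega=0$ is $Z^0+Z^1$.} The symbol of $\widetilde\Hc_4$ is homogeneous and does not depend on $L$. So for every $L$ the monomials $|f_k|^2|f_l|^2$ of $\widetilde\Hc_4$ add up to $Z^0+Z^1$. We set $H_4=\widetilde\Hc_4-Z^0-Z^1$, with symmetrized symbol. It is admissible, because the indicator of $q_1q_2\ne0$ is.

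For the second claim in (i) we may assume by symmetry that $k_2<0<k_1,k_3,k_4$. Then $k_1+k_2$, $q_1$ and $q_2$ are positive, so every partial sum has a fixed sign. Now $\widetilde\Hc_4$ is built from $h$ and $\phi_x$ by products, $\partial_x$ and $\Hs$. Its symbol in this region is therefore a fixed homogeneous polynomial in the $\omega_j=\omega_{k_j}$. Substituting $\omega_1=\omega_3+\omega_4-\omega_2+\Omega$, we write it as $\Gamma(\omega_2,\omega_3,\omega_4)+O(|\Omega|)$, where $\Gamma$ is a homogeneous polynomial. The same substitution in $\omega_1^2=\omega_2^2+\omega_3^2+\omega_4^2$ gives
\[
\Gamma_0:=\omega_3\omega_4-\omega_2\omega_3-\omega_2\omega_4=O(|\Omega|).
\]
For each integer $j\ge1$, the point $(\omega_1,\omega_2,\omega_3,\omega_4)=(j^2+j+1,\,j,\,j+1,\,j^2+j)$ is a resonance with integer frequencies and nonzero gaps. By the theorem, $\Gamma$ vanishes there. So $\Gamma$ vanishes at infinitely many points of the irreducible projective conic $\Gamma_0=0$, and hence $\Gamma_0$ divides $\Gamma$. Thus the symbol is $O(|\Omega|)$.\qed

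\end{document}
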